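\documentclass{amsart}
\usepackage{amssymb}

\title[Galois orbits of knots]{Prime factors of profinite knots\\ and the Galois orbits of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\GT}{\widehat{GT}}
\newcommand{\K}{\mathcal K}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\tP}{\widetilde{\mathcal P}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

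\begin{abstract}
Furusho constructed an action of the absolute Galois group of $\Q$ on the group of fractions of profinite knots and proved that it is non-trivial. We extend the multiplicities in Schubert's prime decomposition to all profinite knots, Galois equivariantly. It follows that knots embed in Furusho's group. It also follows that the maximal cyclotomic quotient of the Galois module which they generate is induced from the mirror involution. In particular every non-trivial knot has uncountably many Galois conjugates, and the only topological knots among them are the knot itself and its mirror image.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Knots and number fields are usually compared by analogy. In \cite{F1} Furusho connected them by a group action. Allowing profinite braids in knot diagrams, he obtained a commutative monoid $\hK$ of {\it profinite knots}, which receives the monoid $\K$ of oriented knots. He then let the Grothendieck--Teichm\"uller group $\GT$, and hence its subgroup $G_\Q$, act on the group of fractions $\Frac\hK$. His main theorem \cite[Theorem B]{F1} says that this representation is non-trivial. The witness is complex conjugation, which sends a knot $K$ to its mirror image $\overline K$. He conjectured that $\K\to\hK$ is injective, asked the same for $\K\to\Frac\hK$, and asked for the stabilizer of each knot \cite[Conjecture 2.12, Problems 2.37 and 2.51]{F1}.

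We prove both injectivity statements and determine the whole cyclotomic part of the representation generated by knots. Let $\chi:\GT\to\Zh^\times$ be the character $(\lambda,f)\mapsto\lambda$, which restricts to the cyclotomic character of $G_\Q$. Let $\mathcal P$ be the set of oriented prime knots, so that $\Frac\K=\Z[\mathcal P]$ by Schubert's theorem \cite{Sc}. Put
$$
\tP=(\Zh^\times\times\mathcal P)\big/\,(\lambda,P)\sim(-\lambda,\overline P),
$$
with $\Zh^\times$ acting on the first coordinate. Our first result is the following.

\medskip
{\bf Theorem A (Theorem \ref{thmA}).}
{\it There is a surjective homomorphism
$$
m:\Frac\hK\to\Z[\tP]
$$
such that $m(P)=[1,P]$ for every prime knot $P$, and
$$
m(\sigma(x))=\chi(\sigma)\cdot m(x)\qquad(\sigma\in\GT,\ x\in\Frac\hK).
$$
It factors through the maximal Hausdorff quotient of $\Frac\hK$.}
\medskip

Let $\mathcal G$ be either $G_\Q$ or $\GT$, and let $\mathcal M\subset\Frac\hK$ be the $\mathcal G$-submodule generated by the topological knots.

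\medskip
{\bf Theorem B (Theorem \ref{thmB}).}
{\it
(1). The map $\Frac\K\to\Frac\hK$ is split injective.

(2). The largest quotient of $\mathcal M$ on which $\mathcal G$ acts through $\chi$ is
$$
\Z[\tP]=\Z[\Zh^\times]\otimes_{\Z[\{\pm1\}]}\Frac\K .
$$

(3). Let $x$ be a non-trivial knot, or any non-trivial element of $\Frac\K$, and let $\sigma\in\mathcal G$. If $\sigma(x)$ lies in $\Frac\K$, then either $\chi(\sigma)=1$ and $\sigma(x)=x$, or $\chi(\sigma)=-1$ and $\sigma(x)=\overline x$.

(4). For such $x$, the maximal abelian subfield of the field fixed by its stabilizer in $G_\Q$ is $\Q^{\rm ab}$ if $x\neq\overline x$, and is $\Q^{\rm ab}\cap\mathbb R$ if $x=\overline x$.}
\medskip

We do not decide whether $\ker\chi$ acts trivially (Problem \ref{open}). If it does, then (2) describes $\mathcal M$ itself and (3) gives the stabilizers exactly.

The action on rational finite type invariants was computed by Kassel--Turaev \cite{KT} and Furusho \cite{F2}. That computation places the kernel of the whole representation inside $\ker\chi$. It gives information on an individual knot only when these invariants detect the knot.

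We use knot groups instead. Building on Xu \cite{X1,X2}, Biswas and Singh \cite{BS} recently proved that the profinite completion of the peripheral system determines a knot; see also Darn\'e \cite{Da}. We use their theorem once (cf.\ Remark \ref{dependence}). The injectivity of $\K\to\hK$ follows quickly from it, by Proposition \ref{invariance}. The difficulty lies in $\Frac\hK$, where the Galois group acts. An equality there holds only after adding an unknown profinite knot, whose group need not come from a $3$-manifold. So the matching of prime summands of topological knots by JSJ theory in \cite[\S1.2]{BS} is not available. Our substitute combines three known ideas: Wilton and Zalesskii's proof of the profinite Kneser--Milnor theorem \cite{WZ}, Lov\'asz's counting of homomorphisms \cite{Lo}, and Eisermann's congruence for colouring polynomials \cite{Ei}.

In \S\ref{systems} we define prime multiplicities for abstract profinite peripheral systems. In \S\ref{knots} we attach such a system to each profinite knot, compute the Galois action on it, and deduce both theorems.

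\section{Profinite peripheral systems}\label{systems}

No profinite braids occur in this section. Free factors are studied in \S\ref{factors} and the groups of prime knots in \S\ref{primes}. The two are combined in \S\ref{multiplicities}, whose outcome is Proposition \ref{msystems}.

For profinite groups, homomorphisms are continuous, subgroups are closed and generation is topological. We write $\nc{\cdot}$ for normal closure. We fix the prime $p=7$; any larger prime would also do.

\subsection{Factors}\label{factors}

\begin{defn}
(1). A {\it meridional group} is a finitely generated profinite group $\Gamma$ with an element $\mu$ such that $\Gamma=\nc\mu$ and some homomorphism $\epsilon:\Gamma\to\Zh$ sends $\mu$ to $1$. Then $\Gamma'=\ker\epsilon$ is the commutator subgroup. We denote by $C$ the subgroup generated by $\mu$ and by $\Gamma^\mu$ its centralizer. We put $\Gamma(n)=\Gamma/\nc{\mu^n}$, so that $\Gamma(n)=\Gamma(n)'\rtimes\Z/n$. A {\it meridional subgroup} is a subgroup which contains $\mu$ and is meridional with respect to it.

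(2). A {\it system} is a triple $\Pi=(\Gamma,\mu,\ell)$ with $(\Gamma,\mu)$ meridional and $\ell\in\Gamma'\cap\Gamma^\mu$. For $\lambda\in\Zh^\times$ we put
$$
\lambda\cdot\Pi=(\Gamma,\mu^{1/\lambda},\ell).
$$
Two systems $(\Gamma_i,\mu_i,\ell_i)$ are {\it congruent} if some isomorphism $\Gamma_1\to\Gamma_2$ sends $\mu_1$ to $\mu_2$ and $\ell_1$ into $\ell_2\nc{\mu_2^p}$.

(3). For meridional groups $S$ and $T$, let $S*T$ be their profinite amalgamated product in which the two meridians are identified. For systems we put $\Pi_1*\Pi_2=(\Gamma_1*\Gamma_2,\mu,\ell_1\ell_2)$. A meridional subgroup $S\subset\Gamma$ is a {\it factor} if $\Gamma=S*T$ for some meridional subgroup $T$, called a {\it complement}.
\end{defn}

The group $S*T$ has a {\it retraction} onto $S$, which sends $t\in T$ to $\mu^{\epsilon(t)}$. It likewise has one onto $T$. Hence $S$ and $T$ embed in $S*T$. For the same reason $S(n)$ and $T(n)$ embed in $(S*T)(n)$, which is their amalgamated product over $\Z/n$. Each of these amalgams acts on its standard profinite tree \cite[\S6.3]{R}. We shall use that the fixed set of a subgroup in such a tree is connected or empty \cite[\S4.1]{R}.

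The next lemma is a form of the argument of \cite{Lo}; compare \cite[\S3]{BS} and \cite{Da}.

\begin{lem}\label{counting}
(1). Let $\Gamma_1,\Gamma_2$ be finitely generated profinite groups, each with a homomorphism from a profinite group $S$. Assume that every homomorphism from $S$ to a finite group has equally many extensions to $\Gamma_1$ and to $\Gamma_2$. Then there is an isomorphism $\Gamma_1\to\Gamma_2$ compatible with the maps from $S$.

(2). Let $(\Gamma_i,\mu_i,\ell_i)$, $i=1,2$, be systems. Assume that for every finite group $G$, every $g\in G$, every normal subgroup $N\ni g^p$ and every coset $y\in G/N$, the number of $\rho:\Gamma_i\to G$ with $\rho(\mu_i)=g$ and $\rho(\ell_i)\in y$ is independent of $i$. Then the two systems are congruent.
\end{lem}

\begin{proof}
Sort the homomorphisms by their image $H\subset G$; in (2), replace $N$ and $y$ by their intersections with $H$. Induction on $|G|$ shows that the numbers of surjections agree as well.

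Let $\Gamma_i[k]$ be the quotient of $\Gamma_i$ by the intersection of its open subgroups of index at most $k$. It is finite. Taking $G=\Gamma_2[k]$, and $N=\nc{\mu_2^p}$ in (2), we get a surjection $\Gamma_1[k]\to\Gamma_2[k]$ which respects the given data. By symmetry it is an isomorphism. As $k$ varies, such isomorphisms form a projective system of non-empty finite sets. Any element of the limit has the required property.
\end{proof}

\begin{prop}\label{criterion}
A meridional subgroup $S\subset T_1$ is a factor of $T_1$ if and only if it is a factor of $T_1*T_2$.
\end{prop}

\begin{proof}
We claim that a meridional subgroup $S\subset\Gamma$ is a factor if and only if, for each finite group $G$, the number of extensions to $\Gamma$ of $\rho:S\to G$ depends only on $g=\rho(\mu)$. Necessity is clear. For sufficiency put $T=\Gamma/\nc{S'}$. The number in question can be computed for $s\mapsto g^{\epsilon(s)}$. It is therefore the number of homomorphisms $T\to G$ with $\mu\mapsto g$. This is also the number of extensions of $\rho$ to $S*T$, so Lemma \ref{counting}(1) proves the claim.

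Passing from $T_1$ to $T_1*T_2$ multiplies the number of extensions by the number of homomorphisms $T_2\to G$ with $\mu\mapsto g$. The latter is positive and depends only on $g$.
\end{proof}

A factor can have many complements. The following controls the effect of this on longitudes.

\begin{prop}\label{longitude}
Let $\Gamma=S*T$, with retraction $r:\Gamma\to S$, and let $\ell\in\Gamma^\mu$. Then the image of $r(\ell)$ in $S(p)$ does not depend on the complement $T$.
\end{prop}

\begin{proof}
Let $\tau$ be the automorphism of $\Gamma$ which is the identity on $S$ and conjugation by $\mu$ on $T$. By Lemma \ref{centralizer} below, $\tau(\ell)=\ell$.

Take $\rho_0:S\to G$ with $G$ finite and $\rho_0(\mu)^p=1$. Then $\rho\mapsto\rho\circ\tau$ generates an action of $\Z/p$ on the finite set of extensions $\rho$ of $\rho_0$ to $\Gamma$. This action preserves $\rho(\ell)$. An extension is fixed exactly when $\rho(T)$ centralizes $\rho(\mu)$. Since $\mu$ normally generates $T$, this means $\rho=\rho_0\circ r$. Hence $\rho_0(r(\ell))$ is the only $y\in G$ for which the number of extensions with $\rho(\ell)=y$ is prime to $p$. This description does not involve $T$.
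\end{proof}

\begin{lem}\label{centralizer}
If $\Gamma=S*T$, then $\Gamma^\mu$ is generated by $S^\mu$ and $T^\mu$.
\end{lem}

\begin{proof}
The standard tree has edges $\Gamma/C$ and vertices $\Gamma/S\sqcup\Gamma/T$. Let $Y$ be the fixed set of $\mu$. An edge $\gamma C$ lies in $Y$ when $\gamma^{-1}\mu\gamma\in C$. Applying $\epsilon$, we see that this means $\gamma\in\Gamma^\mu$.

Let $H$ be an open subgroup of $\Gamma^\mu$ containing $S^\mu$ and $T^\mu$. For $z\in\Gamma^\mu$, send the edge $zC$ and its ends $zS$, $zT$ to $zH$. This is a well-defined continuous map on a closed subgraph containing all edges of $Y$. Extend it continuously to $Y$. We obtain a map from $Y$ onto the finite set $\Gamma^\mu/H$ which is constant along each edge. As $Y$ is connected, $H=\Gamma^\mu$.
\end{proof}

\subsection{The groups of prime knots}\label{primes}

For a knot $K$ with group $\pi_K$, meridian $\mu_K$ and preferred longitude $\ell_K$, put $\Pi(K)=(\widehat\pi_K,\mu_K,\ell_K)$. Then
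\begin{equation}\label{classical}
\Pi(K_1\sharp K_2)\cong\Pi(K_1)*\Pi(K_2),\qquad \Pi(\overline K)\cong(-1)\cdot\Pi(K).
\end{equation}
Recall that abelian subgroups of the groups of compact orientable irreducible $3$-manifolds are separable (\cite{Ha}; see \cite{AFW}).

\begin{lem}\label{facts}
Let $P$ be a prime knot and $\Pi(P)=(S,\mu,\ell)$.

(1). For $n\geqslant6$ the group $S(n)'$ is non-trivial. It fixes a vertex whenever it acts on a profinite tree with trivial edge stabilizers.

(2). The group $S^\mu$ is generated by $\mu$ and $\ell$. In particular it is abelian.

(3). The map $\Zh\to S(p)$, $c\mapsto\ell^c$, is injective.
\end{lem}

\begin{proof}
(1). The group $S(n)'$ is the completion of $\pi_1(\Sigma_n)$, where $\Sigma_n$ is the $n$-fold cyclic branched cover of $P$. This manifold is irreducible because $P$ is prime \cite{Pl}. For $n\geqslant6$ its fundamental group is infinite, by the orbifold theorem \cite{BP} and the list of spherical orbifolds \cite{Du}. This group is also residually finite. Finally, by \cite[\S1.2]{WZ}, the completed fundamental group of a closed orientable irreducible $3$-manifold has a fixed point in every profinite tree on which it acts with procyclic edge stabilizers.

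(2). The centralizer of the meridian of a prime knot in $\pi_P$ is the peripheral subgroup \cite{Si}. All subgroups of finite index in $\pi_P$ are conjugacy separable \cite{HWZ}. For such a group, the centralizer of an element in the completion is the closure of its centralizer \cite[Corollary 12.3]{Mi}.

(3). The orbifold group $\pi_P/\nc{\mu^p}$ acts on the universal cover of $\Sigma_p$, which is contractible by the proof of (1). The fixed set of $\mu$ is a non-empty union of components of the preimage of the branch circle. By Smith theory it is $\mathbb F_p$-acyclic, so it is a line. Hence the branch circle, which represents $\ell$, has infinite order in $\pi_1(\Sigma_p)$. All the subgroups $\langle\ell^k\rangle$ are separable, and the assertion follows.
\end{proof}

The next statement can be extracted from the peripheral regularity theorem of \cite{X1} and profinite JSJ theory; compare \cite[\S1.2]{BS}. We give a short proof which uses neither.

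\begin{prop}\label{exponent}
Let $P,Q$ be prime knots and $a\in\Zh^\times$. Suppose that an isomorphism $\phi:\widehat\pi_P\to\widehat\pi_Q$ satisfies $\phi(\mu_P^a)=\mu_Q$ and $\phi(\ell_P)=\ell_Q$. Then $a=\pm1$.
\end{prop}

\begin{proof}
Write $\mu,\ell$ for $\mu_P,\ell_P$ and let $\Delta\subset\pi_P$ be the peripheral subgroup. Let $H\subset\pi_P$ be normal of finite index $d$, and let $X_H$ be the corresponding cover of the exterior. Its boundary tori are indexed by the cosets $g_1H\Delta,\dots,g_kH\Delta$. To $\alpha\in\Hom(H,\Q)$ attach $(u,v)\in\Q^k\oplus\Q^k$ by
$$
u_i=\alpha(g_i\mu^dg_i^{-1}),\qquad v_i=\alpha(g_i\ell^dg_i^{-1}).
$$
Let $W(H)$ be the space of these pairs. The cup product of two classes in $H^1(X_H,\Q)$ vanishes on $[\partial X_H]$, and all boundary tori have the same covering degree. Therefore
\begin{equation}\label{isotropy}
u\cdot v'=v\cdot u'\qquad\text{for }(u,v),(u',v')\in W(H).
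\end{equation}

We claim that some $W(H)$ contains a pair with $u\cdot v\neq0$. It suffices to find a non-zero pair with $bu+cv=0$, where $b,c$ are non-zero integers. Since $P$ is prime, the JSJ piece containing the boundary of the exterior is a torus knot exterior, a cable space, or hyperbolic \cite{Bu}.

\begin{itemize}
\item In the first two cases the regular fibre is $h=\mu^b\ell$ with $b\neq0$. It commutes with some $g\notin\Delta$. By separability we can choose $H$ with $g\notin H\Delta$. Then $h^d=gh^dg^{-1}$ is represented by curves on two different boundary tori of $X_H$. Let $\alpha$ be dual to a relative $2$-cycle bounded by their difference. On $\partial X_H$ it is given by intersection with these curves. So $(u,v)\neq0$ and $bu+v=0$.

\item In the last case, let $M$ be the Dehn filling along $\mu\ell^c$ with $c$ large. By Thurston's Dehn surgery theorem the filled piece is hyperbolic and the core is a geodesic. Thus $M$ is a hyperbolic or a mixed manifold, and the core has infinite order. The group $\pi_1(M)$ is virtually special \cite{A2,PW}, hence virtually RFRS \cite{A1}. So it has a descending chain of subgroups $G_j$ of finite index, with trivial intersection, such that $G_{j+1}$ contains the kernel of $G_j\to H_1(G_j,\Q)$. Consequently some homomorphism $G_j\to\Q$ is non-zero on a power of the core. Restrict it to the normal core of $G_j$ and pull it back to $\pi_P$. This gives $H$ and $\alpha$ with $(u,v)\neq0$ and $u+cv=0$.
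\end{itemize}

Choose $H$ and $\alpha$ as in the claim, with $\alpha$ integral. Extend $\alpha$ to $\widehat H\to\Zh$. Let $H^*=\pi_Q\cap\phi(\widehat H)$. Then $\phi$ matches the boundary tori of the two covers. The element $\alpha\circ\phi^{-1}$ of $\Hom(H^*,\Z)\otimes\Zh$ shows that
$$
(au,v)\in W(H^*)\otimes_\Q\mathbb A,\qquad\text{where }\mathbb A=\Zh\otimes\Q.
$$
Suppose that $a\notin\Q$. Apply $\Q$-linear maps $\mathbb A\to\Q$ which send the pair $(a,1)$ to $(1,0)$ and to $(0,1)$. We find that $(u,0)$ and $(0,v)$ lie in $W(H^*)$, contrary to \eqref{isotropy}. Hence $a\in\Q\cap\Zh^\times=\{\pm1\}$.
\end{proof}

\begin{thm}[{\cite[\S1]{BS}}]\label{BS}
Two oriented knots $K,L$ with $\Pi(K)\cong\Pi(L)$ are isotopic.
\end{thm}

\begin{cor}\label{types}
For prime knots $P,Q$, the systems $\lambda\cdot\Pi(P)$ and $\lambda'\cdot\Pi(Q)$ are congruent if and only if $[\lambda,P]=[\lambda',Q]$ in $\tP$.
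\end{cor}

\begin{proof}
A congruence sends $\ell_P$ to a power of $\ell_Q$ by Lemma \ref{facts}(2). This power is $\ell_Q$ itself by Lemma \ref{facts}(3). Proposition \ref{exponent} gives $\lambda'=\pm\lambda$. Now apply \eqref{classical} and Theorem \ref{BS}. The converse follows from \eqref{classical}.
\end{proof}

\subsection{Multiplicities}\label{multiplicities}

\begin{defn}
A meridional group is {\it prime} if it is isomorphic to $(\widehat\pi_P,\mu_P^a)$ for a prime knot $P$ and some $a\in\Zh^\times$. For any meridional group $\Gamma$, let $\mathcal F(\Gamma)$ be the set of its prime factors modulo conjugation by $\Gamma^\mu$.
\end{defn}

\begin{thm}\label{decomposition}
(1). The natural map $\mathcal F(T_1)\sqcup\mathcal F(T_2)\to\mathcal F(T_1*T_2)$ is bijective.

(2). If $\Gamma$ is prime, then $\mathcal F(\Gamma)=\{\Gamma\}$.

(3). The set $\mathcal F(\Gamma)$ is always finite.
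\end{thm}

\begin{proof}
(1). Surjectivity follows from Lemma \ref{elliptic} below and Proposition \ref{criterion}. For injectivity, let $S_1\subset T_1$ and $S_2\subset T_i$ be prime factors with $S_1=zS_2z^{-1}$, where $z$ centralizes $\mu$. Apply the retraction $r$ onto $T_1$. If $i=2$, then $S_1$ is abelian, which is false. If $i=1$, then $S_1$ and $S_2$ are conjugate by $r(z)\in T_1^\mu$.

(2). The group $\Gamma=\Gamma*C$ is a prime factor of itself. If $\Gamma=S*T$ with $S$ prime, then Lemma \ref{elliptic} gives $\Gamma=S$ or $\Gamma=T$. In the second case the retraction onto $S$ would give $S=C$.

(3). Suppose that $\mathcal F(\Gamma)$ has at least $k$ elements. By (1) and (2) we can split off prime factors one at a time and write $\Gamma=S_1*\dots*S_k*T$. Then $\Gamma(p)'$ maps onto the free profinite product of the groups $S_i(p)'$. So it maps onto a free profinite product of non-trivial finite groups $G_1,\dots,G_k$. The kernel of the map from this product to $\prod G_i$ has index $N=\prod|G_i|$ and is free of rank $1+N(k-1-\sum|G_i|^{-1})$. If $\Gamma(p)'$ has $d$ generators, this rank is at most $1+N(d-1)$ by Schreier's bound. Hence $k\leqslant2d$.
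\end{proof}

It remains to supply the lemma used above.

\begin{lem}\label{elliptic}
Every prime factor $S$ of $\Gamma=T_1*T_2$ lies in $zT_iz^{-1}$ for some $i$ and some $z\in\Gamma^\mu$.
\end{lem}

\begin{proof}
Let $n\geqslant6$. As $S$ is a retract, $S(n)$ embeds in $\Gamma(n)$. So it acts on the tree of the amalgam of $T_1(n)$ and $T_2(n)$. The edge stabilizers meet $S(n)'$ trivially. By Lemma \ref{facts}(1), the fixed set of $S(n)'$ is non-empty and contains no edge. It is therefore a single vertex, and $S(n)$ fixes this vertex too. Thus the compact set
$$
\{(i,\gamma)\in\{1,2\}\times\Gamma\mid S\subset\gamma T_i\gamma^{-1}\nc{\mu^n}\}
$$
is non-empty. It shrinks when $n$ is replaced by a multiple, and every open normal subgroup contains some $\nc{\mu^n}$. Hence $S\subset\gamma T_i\gamma^{-1}$ for some $(i,\gamma)$.

Let $r$ be the retraction onto $T_i$. Since $\gamma^{-1}\mu\gamma\in T_i$, we have $\gamma^{-1}\mu\gamma=r(\gamma)^{-1}\mu\,r(\gamma)$. So $z=\gamma\,r(\gamma)^{-1}$ has the required properties.
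\end{proof}

\begin{defn}
Let $\Pi=(\Gamma,\mu,\ell)$ be a system. Let $S$ be a prime factor of $\Gamma$, and let $r$ be the retraction defined by a complement. Put $[S]=[\lambda,P]$ if $(S,\mu,r(\ell))$ is congruent to $\lambda\cdot\Pi(P)$ with $P\in\mathcal P$. Put $[S]=0$ if there is no such pair. Define
$$
m(\Pi)=\sum_{S\in\mathcal F(\Gamma)}[S]\ \in\ \Z[\tP].
$$
\end{defn}

\begin{prop}\label{msystems}
The element $m(\Pi)$ is well defined and depends only on the congruence class of $\Pi$. Moreover, for $\lambda\in\Zh^\times$ and $P\in\mathcal P$,
$$
m(\Pi_1*\Pi_2)=m(\Pi_1)+m(\Pi_2),\quad m(\lambda\cdot\Pi)=\lambda\cdot m(\Pi),\quad m(\Pi(P))=[1,P].
$$
\end{prop}

\begin{proof}
By Proposition \ref{longitude} and Corollary \ref{types}, $[S]$ is determined by $S$ and the class of $\ell$ in $\Gamma(p)$. Conjugate $S$ and its complement by $z\in\Gamma^\mu$. Then $r(\ell)$ is replaced by $z\,r(z)^{-1}r(\ell)\,r(z)\,z^{-1}$. This equals $z\,r(\ell)z^{-1}$, because $S^\mu$ is abelian. So $[S]$ depends only on the class of $S$ in $\mathcal F(\Gamma)$. The sum is finite by Theorem \ref{decomposition}(3).

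If $\Gamma_1=S*T$, then $T*\Gamma_2$ is a complement of $S$ in $\Gamma_1*\Gamma_2$, and its retraction sends $\ell_1\ell_2$ to $r(\ell_1)$. The same holds with the indices exchanged. So the first formula follows from Theorem \ref{decomposition}(1). The second holds because replacing $\mu$ by $\mu^{1/\lambda}$ changes neither factors nor retractions. The third is Theorem \ref{decomposition}(2).
\end{proof}

\section{Profinite knots}\label{knots}

The system of a profinite knot is constructed in \S\ref{construction}. Its behaviour under $\GT$ is computed in \S\ref{action}, where Theorems A and B are proved.

\subsection{The system of a profinite knot}\label{construction}

We recall what we need from \cite[\S2.1]{F1}. A profinite knot diagram is a finite composite of oriented caps, cups and profinite braids $b\in\widehat B_n$, with no endpoints and with one component. The space of diagrams is topologized by the groups $\widehat B_n$. The topological diagrams, in which all braids lie in $B_n$, are dense in it.

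The monoid $\hK$ is the quotient of this space by finite sequences of six moves (T1)--(T6). Each instance of a move depends on finitely many free parameters in groups $\widehat B_n$ or in $\Zh$. Both sides are continuous in these parameters. When the parameters lie in $B_n$ and $\Z$, the move is an isotopy. Conversely every isotopy of topological tangles follows from the moves. The product $\sharp$ is given by concatenating diagrams. Finally $\Frac\hK$ carries the quotient topology from $\hK^2$.

\begin{nota}
Let $x_{i,j}$ be the standard generators of the pure braid group. Let $\widehat F_n\subset\widehat P_{n+1}$ be the kernel of the deletion of the last string. It is free on the elements $x_i=x_{i,n+1}$ and is normalized by $\widehat B_n$. Conjugation by $b\in\widehat B_n$ permutes the $\widehat F_n$-conjugacy classes of the $x_i$ as $b$ permutes the strings.
\end{nota}

\begin{defn}\label{system of D}
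Let $D$ be a profinite knot diagram. To a level of $D$ with $n$ points we attach $\widehat F_n$. To a piece $\gamma$ between two consecutive levels we attach a free profinite group $F(\gamma)$, with maps from the groups of both levels, as follows.
\begin{itemize}
\item If $\gamma$ is a braid $b$, then $F(\gamma)=\widehat F_n$. The upper level maps by the identity and the lower level by $w\mapsto bwb^{-1}$.
\item If $\gamma$ is a cap or a cup joining the points $k+1,k+2$ out of $n+2$, then $F(\gamma)=\widehat F_{n+2}/\nc{x_{k+1}x_{k+2}}$. The wide level maps by the projection. The generators of the narrow level map, in order, to the $x_i$ with $i\neq k+1,k+2$.
\end{itemize}
Let $\Gamma_D$ be the colimit of these profinite groups.

For the $i$-th point $v$ of a level, let $\mu_v=x_i^{\pm1}$ be the positive meridian; the sign is given by the orientation at $v$. The rule $\mu_v\mapsto1$ defines compatible homomorphisms $\epsilon$ from all the above groups to $\Zh$. Suppose that the knot runs from $v$ to $v'$ through $\gamma$. Then $\mu_v$ and $\mu_{v'}$ are conjugate in $F(\gamma)$. Since $\mu_{v'}$ belongs to a basis, it generates its own centralizer \cite[Theorem 9.1.12]{RZ}. So there is a unique $w_v\in F(\gamma)$ with
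\begin{equation}\label{w}
\mu_v=w_v\mu_{v'}w_v^{-1},\qquad\epsilon(w_v)=0.
\end{equation}
Let $v_1,\dots,v_s$ be all the points, in their order along the knot. We obtain a system
$$
\Pi(D)=(\Gamma_D,\ \mu_{v_1},\ w_{v_1}\cdots w_{v_s}).
$$
A different starting point conjugates the two marked elements simultaneously.
\end{defn}

If $D$ is a topological diagram of $K$, then $\Pi(D)\cong\Pi(K)$ by van Kampen's theorem.

\begin{prop}\label{invariance}
The isomorphism class of $\Pi(D)$ depends only on the class of $D$ in $\hK$. For $K_1,K_2\in\hK$ we have $\Pi(K_1\sharp K_2)\cong\Pi(K_1)*\Pi(K_2)$.
\end{prop}

\begin{proof}
Let $G$ be a finite group. A homomorphism $\rho:\Gamma_D\to G$ is a labelling of the points $v$ by elements of $G$, subject to the conditions imposed by the pieces. The group $\widehat B_n$ acts continuously on the finite set $\Hom(\widehat F_n,G)$. Also $w_v$ is a continuous function of the braid, because its graph \eqref{w} is closed. Hence the set of labellings, together with the values $\rho(\ell)$, is locally constant in $D$. In particular the colouring polynomial of \cite{Ei},
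$$
\sum_{\rho(\mu)=g}\rho(\ell)\ \in\ \Z[G]\qquad(g\in G),
$$
is locally constant in $D$. On topological diagrams it is an isotopy invariant, and it is multiplicative by \eqref{classical}. By density it is invariant under all the moves and multiplicative on $\hK$. Both assertions now follow from Lemma \ref{counting}(1) with $S=\Zh^2$.
\end{proof}

\subsection{The Galois action}\label{action}

Let $\sigma=(\lambda,f)\in\GT$. We use the following properties of its action on the groups $\widehat B_n$ \cite[Theorem 1.12, Propositions 1.16 and 1.18]{F1}.
\begin{itemize}
\item[(a)] It is compatible with $\widehat B_n\subset\widehat B_{n+1}$ and preserves underlying permutations. It raises the first Artin generator to the power $\lambda$.
\item[(b)] On pure braids it commutes with the doubling $\delta$ of the first string.
\item[(c)] If $e_1\otimes b$ denotes $b$ with a trivial string added on the left, then $\sigma(e_1\otimes b)=q^{-1}(e_1\otimes\sigma(b))q$. Here $q$ is a product of elements $f(y,y')$, where $y,y'$ are pure braids and $y$ is killed by the deletion $\eta$ of the first string.
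\end{itemize}

Call a diagram {\it left} if all its caps and cups join the first two points of a level. For a left diagram $D$, let $D^\sigma$ be obtained by applying $\sigma$ to each braid. Any cap or cup can be moved to the left by an isotopy, at the cost of a braid. Inserting a zigzag adds one cap. So every element of $\Frac\hK$ is a fraction $D/E$ of left diagrams with equally many caps.

In the definition of the action \cite[Definition 2.39]{F1}, left caps and cups are unchanged. The correction term occurs once for each cap, so it cancels in such a fraction. Thus
\begin{equation}\label{formula}
\sigma(D/E)=D^\sigma/E^\sigma .
\end{equation}

\begin{prop}\label{equivariance}
For a left diagram $D$ we have $\Pi(D^\sigma)\cong\chi(\sigma)\cdot\Pi(D)$.
\end{prop}

\begin{proof}
Each $x_{i,j}$ is conjugate to $x_{1,2}$. So (a) shows that $\sigma(x_{i,j})$ is conjugate to $x_{i,j}^\lambda$ by a pure braid. It follows that $\sigma$ preserves the kernel of the deletion of any string. In particular it restricts to an automorphism of $\widehat F_n$. Since $\widehat P_{n+1}=\widehat F_n\rtimes\widehat P_n$, the element $\sigma(x_i)$ is conjugate to $x_i^\lambda$ within $\widehat F_n$. Moreover $f$ lies in the commutator subgroup, so $\eta(q)=1$ in (c). Hence $\sigma$ commutes with $\eta$ on pure braids.

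Apply $\sigma$ to the group of every level. For a braid $b$, this is compatible with the isomorphism $\sigma:F(b)\to F(\sigma(b))$. For a left cap or cup $\gamma$, the group $F(\gamma)$ is the pushout of
$$
\widehat F_{n+2}\xleftarrow{\ \delta\ }\widehat F_{n+1}\xrightarrow{\ \eta\ }\widehat F_n .
$$
Both arrows commute with $\sigma$, so $\sigma$ induces a compatible automorphism of $F(\gamma)$. Together these maps give an isomorphism $\Gamma_D\to\Gamma_{D^\sigma}$. We denote all of them by $\Phi$. They multiply $\epsilon$ by $\lambda$.

Mark the elements attached to $D^\sigma$ by a star. In the group of its level we can write $\Phi(\mu_v)=u_v(\mu_v^*)^\lambda u_v^{-1}$ with $\epsilon(u_v)=0$. Apply $\Phi$ to \eqref{w} and raise the result to the power $1/\lambda$. The uniqueness in \eqref{w} gives
$$
w_v^*=u_v^{-1}\Phi(w_v)u_{v'}.
$$
Multiply these equalities along the knot and put $u=u_{v_1}$. We get $\ell^*=u^{-1}\Phi(\ell)u$, while $\mu^*=u^{-1}\Phi(\mu^{1/\lambda})u$.
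\end{proof}

Since $\Frac\hK$ is not known to be Hausdorff, we also show that congruence is detected by continuous homomorphisms.

\begin{prop}\label{closed}
There is a closed subgroup $\mathcal N\subset\Frac\hK$ with the following property: for $K,L\in\hK$, the fraction $K/L$ lies in $\mathcal N$ if and only if $\Pi(K)$ and $\Pi(L)$ are congruent.
\end{prop}

\begin{proof}
Let $G,g,N$ be as in Lemma \ref{counting}(2), and let $\Pi=(\Gamma,\mu,\ell)$ be a system. For $\theta:\Gamma\to G/N$, let $n(\theta)$ be the number of lifts $\rho:\Gamma\to G$ with $\rho(\mu)=g$. Define an element of a group ring by
$$
R(\Pi)=\sum_{n(\theta)>0}\bigl(\theta(\ell),n(\theta)\bigr)\ \in\ \Z[\,G/N\times\Q_{>0}^\times\,].
$$
It depends only on the congruence class of $\Pi$, and $R(\Pi_1*\Pi_2)=R(\Pi_1)R(\Pi_2)$.

Conjugation by $gN$, whose order divides $p$, permutes the $\theta$ and preserves the summands. The only fixed $\theta$ is the abelian one, which does lift. So $R(\Pi)$ is congruent modulo $p$ to a single group element. It is therefore not a zero divisor: a non-zero annihilator could be divided by a power of $p$ and then reduced modulo $p$.

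By the proof of Proposition \ref{invariance}, $K\mapsto R(\Pi(K))$ is locally constant on $\hK$. Its image is a commutative cancellative monoid. So it extends to a continuous homomorphism from $\Frac\hK$ to a discrete group. Let $\mathcal N$ be the intersection of the kernels, over all $G,g,N$. The linear map $(y,n)\mapsto n\,y$ recovers from $R(\Pi)$ the numbers in Lemma \ref{counting}(2). That lemma completes the proof.
\end{proof}

\begin{thm}\label{thmA}
The formula $m(K/L)=m(\Pi(K))-m(\Pi(L))$ defines a surjective homomorphism $m:\Frac\hK\to\Z[\tP]$. It satisfies $m(P)=[1,P]$ for $P\in\mathcal P$, and $m(\sigma(x))=\chi(\sigma)\cdot m(x)$ for $\sigma\in\GT$. It vanishes on the closure of the unit.
\end{thm}

\begin{proof}
By Propositions \ref{msystems} and \ref{invariance}, the map $K\mapsto m(\Pi(K))$ is a monoid homomorphism from $\hK$ to a group, and it sends $P$ to $[1,P]$. Hence it extends to $\Frac\hK$. Equivariance follows from \eqref{formula} and Propositions \ref{equivariance} and \ref{msystems}. Surjectivity follows because $\chi(G_\Q)=\Zh^\times$. Finally $m$ vanishes on the closed subgroup $\mathcal N$.
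\end{proof}

Recall that $\mathcal G$ is $G_\Q$ or $\GT$, and that $\mathcal M$ is generated by the elements $\sigma(K)$ with $\sigma\in\mathcal G$ and $K\in\K$. Put $\mathcal G_1=\mathcal G\cap\ker\chi$.

\begin{thm}\label{thmB}
(1). The map $\Frac\K\to\Frac\hK$ is split injective. In particular $\K\to\hK$ and $\K\to\Frac\hK$ are injective.

(2). The map $m$ induces an isomorphism from the coinvariants $\mathcal M_{\mathcal G_1}$ onto $\Z[\tP]$.

(3). Let $x\in\Frac\K$ be non-trivial and $\sigma\in\mathcal G$. If $\sigma(x)\in\Frac\K$, then either $\chi(\sigma)=1$ and $\sigma(x)=x$, or $\chi(\sigma)=-1$ and $\sigma(x)=\overline x$. In particular the orbit of $x$ is uncountable.

(4). For such $x$, let $\Q(x)$ be the field fixed by its stabilizer in $G_\Q$. Then $\Q(x)\cap\Q^{\rm ab}$ is $\Q^{\rm ab}$ if $x\neq\overline x$, and is $\Q^{\rm ab}\cap\mathbb R$ if $x=\overline x$.

The same statements hold in the maximal Hausdorff quotient of $\Frac\hK$.
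\end{thm}

\begin{proof}
(1). The composite with $m$ sends the basis $\mathcal P$ of $\Frac\K$ injectively into the basis $\tP$.

(2). Send $[\lambda,P]$ to the class of $\sigma(P)$, where $\sigma\in\mathcal G$ is any element with $\chi(\sigma)=\lambda$. This is well defined, because complex conjugation has $\chi=-1$ and sends $P$ to $\overline P$ \cite[Example 2.46]{F1}. The resulting homomorphism $\Z[\tP]\to\mathcal M_{\mathcal G_1}$ is surjective, and $m$ is a left inverse of it.

(3). Write $x=\sum n_PP$ and $\sigma(x)=\sum n'_PP$ additively. Applying $m$ gives
$$
\sum n_P[\chi(\sigma),P]=\sum n'_P[1,P].
$$
The basis elements on the left are distinct, and some $n_P$ is non-zero. Hence $\chi(\sigma)=\pm1$. Comparing coefficients gives $\sigma(x)=x$ or $\sigma(x)=\overline x$ accordingly.

(4). By (3), the image of the stabilizer under $\chi$ is $\{1\}$ if $x\neq\overline x$. If $x=\overline x$, the stabilizer contains complex conjugation, and its image is $\{\pm1\}$. Now apply the Kronecker--Weber theorem.

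These arguments use only $m$ and the action of complex conjugation. So they apply to the Hausdorff quotient as well.
\end{proof}

\begin{rem}\label{dependence}
Theorem \ref{BS} is the only result that we take from a recent preprint, and it enters only through Corollary \ref{types}. Without it, Theorem \ref{thmA} holds once prime knots with isomorphic systems are identified in $\mathcal P$. In particular the following does not depend on it: if $K$ is a non-trivial knot and $\sigma(K)$ is a topological knot, then $\chi(\sigma)=\pm1$.
\end{rem}

\begin{rem}
The group $\Frac\hK$ is not compact, so \cite[Problem 2.38]{F1} has a negative answer. Indeed, in the proof of Proposition \ref{closed} take $G=N=\mathfrak S_3$ and let $g$ be a transposition. We get a continuous homomorphism to the discrete group $\Q_{>0}^\times$, and it sends the trefoil to $3$.
\end{rem}

By Proposition \ref{equivariance} and Theorem \ref{thmA}, the kernel of the action of $\mathcal G$ on $(\Frac\hK)/\mathcal N$ is exactly $\mathcal G_1$. So peripheral systems detect nothing beyond $\chi$, and our method leaves the following open.

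\begin{prob}\label{open}
Does $\mathcal G_1$ fix every topological knot? Equivalently, is $m:\mathcal M\to\Z[\tP]$ an isomorphism?
\end{prob}

\end{document}
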